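# Optimal perturbation bounds for products of bidiagonal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higham showed that relative perturbations of size $\delta$ in $k$ bidiagonal factors of order $n$ change the inverse of their product by a componentwise relative amount of at most about $k(2n-1)\delta$, provided the factors or their inverses are nonnegative. We find the optimal bound for every zero pattern, every $\delta<1$ and every minor of the inverse. For entries, $k(2n-1)$ becomes $k+2r(n-1)$, where $r$ is the number of runs of upper or lower factors. We also determine exactly which real sign patterns admit a relative bound. For the $j$th eigenvalue or singular value of a totally nonnegative matrix, we replace Koev's constant $2n^2$ by an explicit constant that is optimal to within a factor $1-3/n$ for every $j$. One consequence is a residual bound for the Björck–Pereyra algorithm that is linear in $n$ instead of quadratic.

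## 1. Previous results

Throughout, $n\ge2$ and $B=B_1\cdots B_k$, where each $B_t\in\mathbb C^{n\times n}$ is nonsingular and upper or lower bidiagonal. The perturbed product is $\tilde B=\tilde B_1\cdots\tilde B_k$. Absolute values and inequalities of matrices are entrywise. Put
$$W=|B_k^{-1}|\cdots|B_1^{-1}|.$$

**The inverse.** Higham [7, Thm. 2.3] proved that if $|\tilde B_t-B_t|\le\delta|B_t|$ for all $t$ and $(2n-1)\delta<1$, then
$$|\tilde B^{-1}-B^{-1}|\le\Big((1-(2n-1)\delta)^{-k}-1\Big)W=\big(k(2n-1)\delta+O(\delta^2)\big)W. \tag{1}$$
He also proved that $W=|B^{-1}|$ if the $B_t$, or the $B_t^{-1}$, are all nonnegative. From this he derived rounding error bounds with first-order constant $2k(2n-1)$ [7, §4].

**Eigenvalues and singular values.** A matrix is totally nonnegative (TN) if all its minors are nonnegative. A nonsingular TN matrix has positive eigenvalues. By Gasca and Peña [5], it has a factorization
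$$A=L_{n-1}\cdots L_1DU_1\cdots U_{n-1}. \tag{2}$$
Here $D$ is positive diagonal, and $L_s$ and $U_s^T$ are nonnegative unit lower bidiagonal with their first $s-1$ subdiagonal entries zero. Thus (2) has $n^2$ parameters.

Koev [9, Cor. 7.3] proved that relative perturbations of size $\delta$ in these parameters change each eigenvalue and singular value by a relative amount of at most
$$\frac{2n^2\delta}{1-2n^2\delta}. \tag{3}$$
The singular values of a single bidiagonal matrix were treated earlier by Demmel and Kahan [4]. Huang and Xue [8] give recent accurate algorithms for general nonnegative bidiagonal products.

To my knowledge, (1) and (3) are the best general perturbation bounds previously known for these problems.

## 2. New results

Split $B_1,\dots,B_k$ into $r$ **runs**: blocks of consecutive factors that are all upper or all lower bidiagonal. A diagonal factor counts as either. For example, (2) has $k=2n-1$ but $r=2$.

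Let $C_p(X)$ be the compound matrix of the $p\times p$ minors $\det X[I,J]$, and put
$$W_p=|C_p(B_k^{-1})|\cdots|C_p(B_1^{-1})|,\qquad\text{so that } W_1=W.$$

A **$p$-family** is a sequence $P=(S_0,\dots,S_k)$ of $p$-subsets $S_t=\{s_{t,1}<\dots<s_{t,p}\}$ of $\{1,\dots,n\}$ such that all $pk$ entries $(B_t)_{s_{t-1,l},\,s_{t,l}}$ are nonzero. We say that $P$ *uses* these entries. Let $w(P)$ be their product, and let $m(P)$ be the number of them that are off-diagonal.

For $p$-subsets $I,J$, let $m_{IJ}$ be the maximum of $m(P)$ over all $(n-p)$-families with $S_0=J^c$ and $S_k=I^c$. Put $m_{IJ}=0$ if there is no such family. This number depends only on the zero pattern of the factors.

**Theorem 1 (optimal bound for the inverse).** Suppose that the diagonal entries of the factors have relative perturbations of modulus at most $\alpha<1$, and the off-diagonal entries have relative perturbations of modulus at most $\beta$.

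(a) For all $p$-subsets $I,J$ we have $m_{IJ}\le rp(n-p)$ and
$$\big|\det\tilde B^{-1}[I,J]-\det B^{-1}[I,J]\big|\le\left(\frac{(1+\beta)^{m_{IJ}}}{(1-\alpha)^{pk+m_{IJ}}}-1\right)(W_p)_{IJ}. \tag{4}$$

(b) Fix any zero pattern, any $\alpha,\beta$, and any $I,J$ with $(W_p)_{IJ}\ne0$. The constant in (4) cannot be decreased, even for nonnegative factors with that pattern.

(c) In particular, for $\alpha=\beta=\delta<1$,
$$|\tilde B^{-1}-B^{-1}|\le\left(\frac{(1+\delta)^{r(n-1)}}{(1-\delta)^{k+r(n-1)}}-1\right)W=\Big(\big(k+2r(n-1)\big)\delta+O(\delta^2)\Big)W. \tag{5}$$
This constant is optimal for every $n$, $k$, $r\le k$ and $\delta$.

For $\delta>0$, the constant in (5) is strictly smaller than that in (1). This follows from $1+\delta<(1-\delta)^{-1}$ and $(1-\delta)^{2n-1}\ge1-(2n-1)\delta$. For the factorization (2), the first-order constant falls from $(2n-1)^2$ to $6n-5$. The first-order constants in (1) and (5) agree only when $r=k$, and then (c) shows that no first-order improvement is possible.

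Call the factors **coherent** if $B_t=E_{t-1}|B_t|E_t^{-1}$ for some unitary diagonal matrices $E_0,\dots,E_k$. Higham's two cases are $E_t=I$ and $E_t=\operatorname{diag}(1,-1,1,\dots)$. Sign scalings of TN matrices were used for accurate computation by Barreras and Peña [2]. The main content of the next theorem is that coherence is necessary.

**Theorem 2 (the exact sign condition).** The following are equivalent:

(a) the factors are coherent;

(b) $W_p=|C_p(B^{-1})|$ for every $p$;

(c) $W=|B^{-1}|$.

If the factors are real and not coherent, then there are factors with the same signs and zeros for which some entry of $B^{-1}$ is zero but becomes nonzero under arbitrarily small relative perturbations.

Thus (4) and (5) are relative bounds for coherent factors. For every other real sign pattern, no bound $|\tilde B^{-1}-B^{-1}|\le C|B^{-1}|$ holds.

Now let $\mu_j$ denote either the $j$th largest singular value or the $j$th largest eigenvalue. The next two theorems hold for both choices. Define
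$$q=\min\{2j-1,\;2(n-j)+1\},\qquad K_{n,j}=q+2\sum_{i=1}^{n-1}\min\{i,\;2(n-i),\;q\}.$$

**Theorem 3 (spectral bounds).** Let $\theta>1$.

(a) If the $B_t$ are nonnegative and each entry is multiplied by a number in $[\theta^{-1},\theta]$, then
$$|\log(\tilde\mu_j/\mu_j)|\le\min\big\{(2j-1)k,\;q\,(k+2r(n-1))\big\}\log\theta .$$

(b) If each of the $n^2$ parameters in (2) is multiplied by a number in $[\theta^{-1},\theta]$, then
$$|\log(\tilde\mu_j/\mu_j)|\le K_{n,j}\log\theta. \tag{6}$$
Moreover,
$$\tfrac23nq\le K_{n,j}\le\min\big\{(2n-1)q,\;\tfrac23n^2+n\big\}. \tag{7}$$

Taking $\theta=(1-\delta)^{-1}$ gives (3) with $K_{n,j}$ in place of $2n^2$. The new constant is linear in $n$ at both ends of the spectrum, and is asymptotically one third of Koev's in the middle.

**Theorem 4 (sharpness for every index).** For any $n$, $j$ and $\theta>1$, the smallest constant $\kappa$ that can replace $K_{n,j}$ in (6) satisfies
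$$(1-3/n)K_{n,j}\le K_{n,j}-2q\le\kappa\le K_{n,j}.$$
For $j=1$ and $j=n$ we have exactly $\kappa=2n-1$. The lower bounds hold even when $A$ and $\tilde A$ are symmetric.

In particular, the worst-case sensitivity of the middle eigenvalues is $\frac23n^2+O(n)$. For $1<j<n$, I do not determine $\kappa$ within the remaining interval of length $2q$.

Section 7 gives the consequences for rounding errors.

**Credit for methods.** Families are the nonintersecting paths of the classical Lindström–Gessel–Viennot expansion. The use of nonnegative compound matrices for spectral perturbation bounds follows Koev [9]. The proof of Theorem 4 uses height functions, as in the theory of tilings [10]. It also uses a limit in which a single family dominates a compound matrix, as in Alekseev, Podkopaeva and Szenes [1].

## 3. Proof of Theorem 1

Every minor of a bidiagonal matrix $X$ is the product of the diagonal entries of the corresponding submatrix. Indeed, any other nonzero term of the determinant would contain nonzero entries $x_{ab}$ and $x_{a'b'}$ with $a<a'$ and $b>b'$. For upper bidiagonal $X$ this is impossible, since $b\le a+1\le a'\le b'$. The lower case follows by transposition.

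The Cauchy–Binet formula therefore gives
$$\det B[S,S']=\sum_{P:\;S_0=S,\;S_k=S'}w(P). \tag{8}$$

Say that the entries in positions $(i,i+1)$ and $(i+1,i)$ have **level** $i$.

**Lemma 5.** Within one run, a $p$-family uses at most $\min\{i,n-i,p,n-p\}$ entries of level $i$. It uses at most $p(n-p)$ off-diagonal entries of that run in total.

*Proof.* Consider $|S_t\cap\{1,\dots,i\}|$. It changes by one when an entry of level $i$ is used, and otherwise it does not change. Within a run, all changes have the same sign. The number lies between $\max(0,p+i-n)$ and $\min(p,i)$, and these limits differ by $\min\{i,n-i,p,n-p\}$.

Similarly, each off-diagonal entry used changes the sum of the elements of $S_t$ by one, in a fixed direction within a run. The largest and smallest possible sums differ by $p(n-p)$. ∎

*Proof of (a).* The inequality $m_{IJ}\le rp(n-p)$ follows from Lemma 5.

Jacobi's identity states that $\det X^{-1}[I,J]=\pm\det X[J^c,I^c]/\det X$, with a sign depending only on $I,J$. Apply it to $B$ and to each $B_t$, and use (8). This gives
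$$\det B^{-1}[I,J]=\pm\sum_P\frac{w(P)}{\det B},\qquad (W_p)_{IJ}=\sum_P\left|\frac{w(P)}{\det B}\right|, \tag{9}$$
where $P$ ranges over the $(n-p)$-families from $J^c$ to $I^c$.

The determinant of $B$ is the product of all $nk$ diagonal entries of the factors. A family with $m(P)=m$ uses $(n-p)k-m$ of these, and they cancel in $w(P)/\det B$. Hence:

$(*)$ *The term $w(P)/\det B$ is a product of $m$ off-diagonal entries divided by a product of $pk+m$ diagonal entries.*

The perturbation therefore multiplies this term by
$$\phi=\prod_{l=1}^{m}(1+\varepsilon_l)\prod_{l=1}^{pk+m}(1+\eta_l)^{-1},\qquad|\varepsilon_l|\le\beta,\quad|\eta_l|\le\alpha.$$
For complex $z_l$ we have $|\prod(1+z_l)-1|\le\prod(1+|z_l|)-1$. Also $|(1+\eta_l)^{-1}-1|\le(1-\alpha)^{-1}-1$. Consequently
$$|\phi-1|\le(1+\beta)^m(1-\alpha)^{-pk-m}-1.$$
The right side is nondecreasing in $m$. Summing over $P$ in (9) proves (4).

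*Proof of (b).* Set every diagonal entry to $1$, and every off-diagonal entry in the pattern to $\rho>0$. Perturb these to $1-\alpha$ and $(1+\beta)\rho$. The left side of (4), divided by $(W_p)_{IJ}$, then equals
$$\frac{\sum_P\rho^{m(P)}\big((1+\beta)^{m(P)}(1-\alpha)^{-pk-m(P)}-1\big)}{\sum_P\rho^{m(P)}}.$$
As $\rho\to\infty$, this tends to the constant in (4).

*Proof of (c).* The bound is the case $p=1$ of (a). For optimality, take $r$ runs of alternating orientation, with all $2n-1$ entries of each factor nonzero. Consider the $(n-1)$-family that moves from $\{1,\dots,n-1\}$ to $\{2,\dots,n\}$ in the first factor of each upper run, moves the opposite way in the first factor of each lower run, and otherwise stays fixed. It has $m(P)=r(n-1)$. Apply (b) to the corresponding entry of $B^{-1}$. ∎

## 4. Proof of Theorem 2

The *phase* of $z\ne0$ is $z/|z|$.

**(a) implies (b).** For coherent factors, the phase of $w(P)$ telescopes to
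$$\det E_0[S_0,S_0]\big/\det E_k[S_k,S_k].$$
This depends only on the endpoints of $P$, so (9) gives (b). Clearly (b) implies (c).

**(c) implies (a).** Both conditions are unchanged when each $B_t$ is replaced by $E_{t-1}^{-1}B_tE_t$ with unitary diagonal $E_t$. Choosing the $E_t$ successively, we may assume that all factors have positive diagonals.

By (c) and the equality case of the triangle inequality, all nonzero terms
$$(B_k^{-1})_{i_ki_{k-1}}\cdots(B_1^{-1})_{i_1i_0}$$
of any one entry of $B^{-1}$ have the same phase.

Fix a level $i$, and suppose that $B_t$ has a nonzero entry of level $i$. Let $z_t$ be the phase of that entry if $B_t$ is upper, and the conjugate of its phase if $B_t$ is lower. The entry of $B_t^{-1}$ in the same position has phase $-z_t$ or $-\bar z_t$, respectively. The diagonal entries of every $B_t^{-1}$ are positive.

Take two such factors, with indices $s<t$.

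- If both are upper, then $(B^{-1})_{i,i+1}$ has terms of phases $-z_s$ and $-z_t$. If both are lower, then $(B^{-1})_{i+1,i}$ has terms of phases $-\bar z_s$ and $-\bar z_t$.
- If $B_t$ is upper and $B_s$ is lower, then $(B^{-1})_{ii}$ has a term of phase $1$, from the constant index sequence. It also has a term of phase $z_t\bar z_s$, from the sequence that goes $i\to i+1\to i$.
- If $B_t$ is lower and $B_s$ is upper, then $(B^{-1})_{i+1,i+1}$ likewise has terms of phases $1$ and $\bar z_tz_s$.

In each case $z_s=z_t$. Call the common value $z^{(i)}$, taking $z^{(i)}=1$ if level $i$ has no nonzero entry. Choose unimodular $e_1,\dots,e_n$ with $e_i\bar e_{i+1}=z^{(i)}$, and let $E=\operatorname{diag}(e_i)$. Then $B_t=E|B_t|E^{-1}$ for all $t$, which is (a).

**The last assertion.** Suppose that the factors are real and not coherent. Then (c) fails, so for some entry of $B^{-1}$ the sum $\sum_Pw(P)$ in (9) has terms of both signs.

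Regard this sum as a polynomial in the moduli of the nonzero entries of the factors. Its monomials are distinct, squarefree and of equal degree. Any one of them dominates the sum if its variables equal $1$ and all other variables are sufficiently small. The polynomial therefore takes both signs on the open positive orthant, and so it vanishes at some point there. Since it is not the zero polynomial, it is nonzero at points arbitrarily close to that point. ∎

## 5. Proof of Theorem 3

Put $\Pi_p=\mu_1\cdots\mu_p$, with $\Pi_0=1$. For singular values, $\Pi_p$ is the spectral norm of $C_p(B)$. For eigenvalues, it is the spectral radius of $C_p(B)$. Both functions are positively homogeneous and entrywise monotone on nonnegative matrices.

Let $\xi(P)=\log(\tilde w(P)/w(P))$. By (8),
$$e^{\min\xi(P)}C_p(B)\le C_p(\tilde B)\le e^{\max\xi(P)}C_p(B),$$
where the extrema are over all $p$-families. Hence $\log(\tilde\Pi_p/\Pi_p)$ lies between $\min\xi(P)$ and $\max\xi(P)$. Since $\mu_j=\Pi_j/\Pi_{j-1}$, we obtain
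$$|\log(\tilde\mu_j/\mu_j)|\le\max_{P,Q}|\xi(P)-\xi(Q)|, \tag{10}$$
where $P=(S_t)$ is a $j$-family and $Q=(S_t')$ is a $(j-1)$-family.

Entries used by both families cancel in (10). Call an entry **unshared** if exactly one of $P,Q$ uses it. It suffices to count the unshared entries that are perturbed. We use two facts.

1. We have $|S_t\triangle S_t'|\le q$. Indeed, the two sets have total size $2j-1$, and their complements have total size $2(n-j)+1$.
2. One run has at most $\min\{2(n-i),q\}$ unshared entries of level $i$. This follows by adding the bounds of Lemma 5 for $p=j$ and $p=j-1$.

*Proof of (a).* The two families use at most $(2j-1)k$ entries altogether, which gives the first bound.

By fact 2, at most $r(n-1)q$ off-diagonal entries are unshared. Suppose that the diagonal entry in row $i$ of $B_t$ is unshared. Then either $i\in S_{t-1}\triangle S_{t-1}'$, or the off-diagonal entry in that row is unshared too. By fact 1, at most $kq+r(n-1)q$ diagonal entries are therefore unshared. Adding the two counts gives the second bound.

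*Proof of (b).* The unit diagonals are not perturbed. By fact 1, at most $q$ entries of $D$ are unshared. Each of the two runs has only $i$ parameters of level $i$. By fact 2, at most $\min\{i,2(n-i),q\}$ of these are unshared. This proves (6).

For (7), put $u_i=\min\{i,2(n-i)\}$. Summing the two arithmetic progressions gives $\sum_{i=1}^{n-1}u_i=\lfloor n^2/3\rfloor$. Since $q\le n$, the upper bounds in (7) follow. Since also $u_i\le n$, we have $\min\{u_i,q\}\ge u_iq/n$. Hence
$$K_{n,j}\ge q+\frac{2q}{n}\cdot\frac{n^2-1}{3}\ge\frac23nq.\qquad∎$$

## 6. Proof of Theorem 4

We construct a $j$-family and a $(j-1)$-family with nearly $K_{n,j}$ unshared parameters. We also need a single choice of parameters for which each of the two dominates all other families of its size.

Take all parameters in (2) positive and $U_s=L_s^T$. Then
$$A=GG^T,\qquad G=L_{n-1}\cdots L_1D^{1/2}.$$
The eigenvalues and singular values of $A$ coincide, and
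$$\mu_j=\|C_j(G)\|_2^2\big/\|C_{j-1}(G)\|_2^2,\qquad C_0(G)=1. \tag{11}$$

### 6.1 Families as triangular arrays

Let $\Gamma$ be the graph on the integer points $(a,b)$ with $0\le b\le a\le n$, where $a$ is the *row*. For each point with $a<n$ it has the three edges
$$(a,b)\to(a+1,b),\qquad(a+1,b)\to(a+1,b+1),\qquad(a,b)\to(a+1,b+1).$$
Edges of the second kind are *horizontal*. Write $\nabla_eh$ for the increment of a function $h$ along an edge $e$. Connectivity always refers to the undirected graph.

A **$p$-array** is an integer function $h$ on $\Gamma$ with $h(0,0)=0$, with $h(n,b)=p$ for all $b$, and with $\nabla_eh\in\{0,1\}$ for all $e$. The last condition is equivalent to
$$h(a,b)\le h(a+1,b)\le h(a+1,b+1)\le h(a,b)+1. \tag{12}$$

The $p$-families for $G$ correspond bijectively to the $p$-arrays. To see this, describe a family by sets $R_{n-1},\dots,R_0$, where the factor $L_s$ takes $R_s$ to $R_{s-1}$. Let $H_s(i)=|R_s\cap\{1,\dots,i\}|$. In the factor $L_s$, each element stays fixed or drops by one, and it can drop from $i+1$ to $i$ only if $i\ge s$. These conditions say exactly that
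$$H_s(i)\le H_{s-1}(i)\le H_s(i+1),\qquad H_s(i)=H_{s-1}(i)\ \text{ for } i<s.$$
Put $H_n(n)=p$ and $h(a,b)=H_{a-b}(a)$. The displayed inequalities, together with $H_s(i+1)\le H_s(i)+1$, become (12). The inverse map is $H_s(i)=h(i,\max\{i-s,0\})$.

In the weight of the family, the exponent of $(L_s)_{a+1,a}$ is
$$H_{s-1}(a)-H_s(a)=h(a,b)-h(a,b-1),\qquad b=a-s+1.$$
The exponent of $D_{aa}^{1/2}$ is $h(a,a)-h(a-1,a-1)$.

The parameters of $G$ are therefore indexed by the set $\mathcal E$ consisting of the horizontal edges in rows $1,\dots,n-1$ and the edges along the side $b=a$. If $\pi_e$ denotes the parameter at $e$, then
$$w(h)=\prod_{e\in\mathcal E}\pi_e^{\nabla_eh}. \tag{13}$$

The set $\mathcal E$ and the horizontal edges of row $n$ together form a spanning tree of $\Gamma$. Every array has increment zero along row $n$. Hence each value $h(a,b)$ is a fixed linear combination of the numbers $\nabla_eh$, $e\in\mathcal E$, with coefficients that do not depend on $p$.

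### 6.2 Making two families dominate at once

Call an integer function $g$ on $\Gamma$ a **$j$-certificate** if:

- $g(0,0)=0$ and $g(n,b)=2j-1$ for all $b$;
- $0\le\nabla_eg\le2$ for every edge $e$;
- the points where $g$ is even induce a connected subgraph, and so do the points where $g$ is odd.

Let $T(g)$ be the number of horizontal edges with $\nabla_eg=1$.

**Lemma 6.** If $g$ is a $j$-certificate, then $\kappa\ge2T(g)+1$.

*Proof.* The function $h^+=\lceil g/2\rceil$ is a $j$-array, and $h^-=\lfloor g/2\rfloor$ is a $(j-1)$-array. Their difference is the indicator of the odd points.

Let $\mathcal M$ be the set of edges with $\nabla_eg\in\{0,2\}$. For any array $h$, put
$$\Phi(h)=\sum_{e\in\mathcal M}|\nabla_eh-\nabla_eh^-|.$$
This is a nonnegative integer. By connectivity, it vanishes exactly when $h-h^-$ is constant on the even points and constant on the odd points. For a $p$-array these constants must be $0$ and $p-j+1$, as one sees at $(0,0)$ and in row $n$. So $h^+$ is the only $j$-array with $\Phi=0$, and $h^-$ is the only $(j-1)$-array with $\Phi=0$.

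Each summand of $\Phi$ equals $\nabla_eh$ or $1-\nabla_eh$, according as $\nabla_eh^-$ is $0$ or $1$. By the spanning tree observation, there are constants $\omega_0$ and $\omega_e$, independent of $p$, such that
$$\Phi(h)=\omega_0+\sum_{e\in\mathcal E}\omega_e\nabla_eh$$
for all arrays $h$. Choose $\pi_e=\varepsilon^{\omega_e}$ with $\varepsilon>0$. By (13), $w(h)=\varepsilon^{\Phi(h)-\omega_0}$.

Let $\varepsilon\to0$. By (8), each of $C_j(G)/w(h^+)$ and $C_{j-1}(G)/w(h^-)$ tends to a matrix with one entry equal to $1$ and all others zero. By (11),
$$\mu_j\sim\big(w(h^+)/w(h^-)\big)^2.$$
The same conclusion holds, with the perturbed weights, if the parameters are multiplied by positive numbers independent of $\varepsilon$.

Put $\zeta_e=\nabla_eh^+-\nabla_eh^-$. This equals $\pm1$ if $\nabla_eg=1$, and $0$ otherwise. Multiply $\pi_e$ by $\theta^{\zeta_e}$ on horizontal edges, and by $\theta^{\zeta_e/2}$ on the side $b=a$. The perturbed matrix is symmetric, and each parameter in (2) has been multiplied by a number in $[\theta^{-1},\theta]$. We get
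$$\tilde\mu_j/\mu_j\longrightarrow\theta^{2T(g)+T'},$$
where $T'$ counts the edges on the side $b=a$ with $\nabla_eg=1$. Since $g(0,0)$ is even and $g(n,n)$ is odd, $T'\ge1$. ∎

### 6.3 Construction of a certificate

If $g$ is a $j$-certificate, then $g^*(a,b)=2a-g(a,a-b)$ is an $(n+1-j)$-certificate with $T(g^*)=T(g)$. Indeed, the reflection $b\mapsto a-b$ preserves adjacency. Under it, parities and horizontal increments are preserved, and every other increment $d$ becomes $2-d$.

The numbers $q$ and $K_{n,j}$ are also invariant under $j\mapsto n+1-j$. We may therefore assume that $j\le(n+1)/2$, so that $q=2j-1$.

Put
$$v=\min\{j-1,\lfloor(n-2)/3\rfloor\},\qquad F=n-3v-2\ge0.$$
Since $j+v\le(5n-1)/6<n$, we have $0\le j-v-1\le v+F$. Choose integers $0\le v_1\le v$ and $0\le f\le F$ with
$$j=v+1+v_1+f,$$
and let $v_2=v-v_1$.

Define integers $c_a,x_a,y_a$ for $0\le a\le n$. Start from $c_0=x_0=y_0=0$ and take the following $n$ steps. Quantities not mentioned stay fixed.

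| Stage | Number of steps | Change |
|---|---|---|
| 1 | $2v_1$ | $c$ rises by 1 at each step; $x$ falls by 2 at each even-numbered step |
| 2 | $2v_2$ | $y$ rises by 2 at each even-numbered step |
| 3 | $1$ | $y$ rises by 1 |
| 4 | $F$ | $c$ rises by 1 at each of the first $f$ steps |
| 5 | $1$ | $x$ rises by 1 |
| 6 | $v$ | $x$ rises by 2 at each step |

The table gives $c_n=2v_1+f$ and $x_n=y_n=2v_2+1$. It also gives, for all $a$,
$$-c_a\le x_a\le y_a\le a-c_a. \tag{14}$$
Define the *label* $\ell$ and the function $g$ by
$$\ell(a,b)=\min\{y_a,\max\{x_a,b-c_a\}\},\qquad g(a,b)=2c_a+\ell(a,b).$$

For example, for $n=5$ and $j=2$ the rows of $g$ are
$$0;\qquad 0\,0;\qquad 0\,1\,2;\qquad 0\,1\,2\,3;\qquad 1\,1\,2\,3\,3;\qquad 3\,3\,3\,3\,3\,3.$$

We check that $g$ is a $j$-certificate.

**Boundary values.** We have $g(0,0)=0$ and $g(n,b)=2(2v_1+f)+2v_2+1=2j-1$.

**Increments.** We can write
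$$g=\min\{2c_a+y_a,\ \max\{2c_a+x_a,\ b+c_a\}\}.$$
By the table, each of the three functions inside has increments in $[0,2]$ along every edge. Taking maxima and minima preserves this property.

**Connectivity.** The parity of $g$ is that of the label. By (14), the label in row $a$ rises from $x_a$ at $b=0$ to $y_a$ at $b=a$, in steps of $0$ or $1$. Each integer $z\in[x_a,y_a]$ is the label of the point $(a,z+c_a)$.

Let $X_z$ be the set of points with label $z$, for $-2v_1\le z\le2v_2+1$. Its intersection with any row is a segment, possibly empty. The intervals $[x_a,y_a]$ first grow and then shrink under inclusion, so the rows that $X_z$ meets are consecutive. In two consecutive such rows, the points $(a,z+c_a)$ and $(a+1,z+c_{a+1})$ are adjacent, because $c_{a+1}-c_a\in\{0,1\}$. Hence each $X_z$ is connected.

In rows $0$ to $2v_1$, the side $b=0$ carries exactly the labels $0,-2,\dots,-2v_1$. In rows $0$ to $2v$, the side $b=a$ carries exactly the labels $0,2,\dots,2v_2$. These two paths join all the $X_z$ with $z$ even.

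In rows $n-v$ to $n$, the side $b=0$ carries the labels $-2v_1+1,-2v_1+3,\dots,2v_2+1$. This path joins all the $X_z$ with $z$ odd.

### 6.4 Counting

Row $a$ contributes $y_a-x_a$ to $T(g)$, and
$$y_a-x_a=\begin{cases}2\lfloor a/2\rfloor,&a\le2v,\\ 2v+1,&2v+1\le a\le n-v-1,\\ 2(n-a),&a\ge n-v.\end{cases}$$
Compare this with $\min\{a,2(n-a),q\}$. The total shortfall is at most $v$ in the first range, and there is none in the third. For the middle range there are two cases.

- If $v=j-1$, then $q=2v+1$ and there is no shortfall. So $K_{n,j}-(2T(g)+1)\le q-1+2v<2q$.
- If $v<j-1$, then $q\ge2v+3$ and $n\le3v+4$. Row $2v+1$ has no shortfall. The only other possible middle rows are $2v+2$ and $2v+3$, and each has shortfall at most $1$. So $K_{n,j}-(2T(g)+1)\le q-1+2(v+2)\le2q$.

Lemma 6 now gives $\kappa\ge K_{n,j}-2q$. By (7), $2q\le3K_{n,j}/n$. The upper bound on $\kappa$ is Theorem 3(b).

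For $j=1$ we have $v=0$ and $T(g)=n-1$, so $\kappa\ge2n-1=K_{n,1}$. The case $j=n$ follows by reflection. ∎

## 7. Rounding errors

Assume real data and the standard model of floating-point arithmetic, with unit roundoff $u$. A *rounding factor* is a number $(1+\varepsilon)^{\pm1}$ with $|\varepsilon|\le u$. If $Nu<1$, a product of at most $N$ rounding factors differs from $1$ by at most $\gamma_N=Nu/(1-Nu)$ [7, Lem. 1.1]. We assume $Nu<1$ wherever $\gamma_N$ appears.

**Corollary 7.**

(a) If $Bx=b$ is solved by $k$ bidiagonal substitutions, then
$$|\hat x-x|\le\gamma_{2k+3r(n-1)}\,W|b|.$$

(b) If $A^{-1}=B$ and $x=Bb$ is computed by $k$ matrix–vector products, then
$$|b-A\hat x|\le\gamma_{2k+2r(n-1)}\,W|\hat x|.$$

(c) Let $V=(x_j^{i-1})$ with $0\le x_1<\dots<x_n$. The solution of $Vy=b$ computed by the Björck–Pereyra algorithm [3] satisfies
$$|b-V\hat y|\le\gamma_{5(n-1)}\,|V||\hat y|.$$

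The first-order constant in [7, §4] is $2k(2n-1)$ for both (a) and (b). For (c) it is $2(2n-2)(2n-1)$, and the earlier bound [6, Cor. 4.1] is also quadratic in $n$.

*Proof.* In each case we count the rounding factors acquired by a term of (9) with $p=1$. We use $(*)$ and $m\le r(n-1)$.

(a) A substitution step consists of a multiplication, a subtraction and a division. Hence $\tilde B\hat x=b$, where each off-diagonal entry carries one rounding factor and each diagonal entry at most two. A term of $B^{-1}$ acquires at most $m+2(k+m)$ rounding factors. Now use $\hat x-x=(\tilde B^{-1}-B^{-1})b$.

(b) Each computed product is an exact product by $E_t\tilde B_t$. Here each entry of $\tilde B_t$ carries one rounding factor from a multiplication, and $E_t$ is a diagonal matrix of rounding factors from the additions. Put $\tilde A=(E_1\tilde B_1\cdots E_k\tilde B_k)^{-1}$, so that $b-A\hat x=(\tilde A-A)\hat x$. A term of $A$ acquires at most $k+(k+2m)$ rounding factors.

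(c) The algorithm applies the factorization
$$V^{-1}=(Y_1Z_1)\cdots(Y_{n-1}Z_{n-1})\,N_{n-1}\cdots N_1$$
to $b$, where:

- $N_s$ is unit lower bidiagonal, with subdiagonal entries $0$ or $-x_s$;
- $Z_s$ is diagonal, with entries $1$ or $1/(x_i-x_{i-s})$;
- $Y_s$ is unit upper bidiagonal, with superdiagonal entries $0$ or $-1$.

All factors have positive diagonals and nonpositive off-diagonal entries. They are therefore coherent, and $W=|V|$ by Theorem 2.

Applying $N_s$ or $Y_s$ introduces one diagonal matrix of rounding factors, from the subtractions. Applying $Z_s$ introduces two, from forming the differences and dividing by them. Together these contribute at most $4(n-1)$ rounding factors to each term of $V$.

The only other errors are one rounding factor on each subdiagonal entry of each $N_s$. The $N_s$ form a single run, so by Lemma 5 a term contains at most $n-1$ of these entries. Hence $b=\tilde V\hat y$ with $|\tilde V-V|\le\gamma_{5(n-1)}|V|$. ∎
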